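\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bka}{{\boldsymbol\kappa}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bbe}{{\boldsymbol\beta}}
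\newcommand{\tS}{{\mathsf S}}
\newcommand{\tT}{{\mathsf T}}
\newcommand{\cop}{{\blacktriangledown}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Std}{\operatorname{Std}}

\begin{document}

\title[Good filtrations via odd extensions]
{{\bf Good filtrations for generalized Schur algebras via odd extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Weinschelbaum showed that, for a quasi-hereditary superalgebra
$A$, tensor products of standard modules over the generalized Schur algebra
$T^A(n)$ have standard filtrations. We give a short proof, which reads the
necessary filtrations off the heredity basis of $T^{\hat A}(n)$ for a
triangular extension $\hat A$ of $A$.
\end{abstract}

\maketitle

\section{Introduction}

The standard modules of the classical Schur algebra $S(n,d)$ are the Weyl
modules for $GL_n$ of degree $d$. The tensor product of two Weyl modules is
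filtered by Weyl modules: this is the type $A$ case of a theorem of Wang
\cite{Wang}, Donkin \cite{DonkinFilt} and Mathieu \cite{Mathieu}.

Let $R$ be a domain of characteristic $0$, let $\F$ be a field which is an
$R$-algebra, and let $A$ be a based quasi-hereditary $R$-superalgebra with
conforming heredity data $I,X,Y$. Kleshchev and Muth \cite{KM2} attach to $A$
the generalized Schur bi-superalgebra
$$
T^A(n)=\bigoplus_{d\geq 0}T^A(n,d)
$$
over $\F$, with $T^R(n,d)=S(n,d)$. For $d\leq n$ they construct in \cite{KM3} a
heredity basis of $T^A(n,d)$. This basis defines standard modules $\De(\bla)$
and costandard modules $\nabla(\bla)$, indexed by the $I$-multipartitions of
$d$. For $d>n$ these modules are defined by idempotent truncation, see
\S\ref{SSSmall}. We give a new proof of the following result of Kleshchev and
Weinschelbaum \cite{KW}.

\begin{MainTheorem}
Let $n\geq 1$, and let $\bla$ and $\bmu$ be $I$-multipartitions of $d$ and $c$.
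Then the $T^A(n,d+c)$-module $\De(\bla)\otimes\De(\bmu)$ has a standard
filtration, and $\nabla(\bla)\otimes\nabla(\bmu)$ has a costandard filtration.
\end{MainTheorem}

The idea is to adjoin to $A$ its own standard modules, with parity reversed:
$$
\hat A=\begin{pmatrix}A&\bigoplus_{i\in I}\Pi\De(i)\\ 0&R^I\end{pmatrix}.
$$
On heredity data this adds some minimal weights, and one odd element to each
$Y(i)$. Idempotents cut out of $T^{\hat A}(n,d)$ certain $T^A(n,d)$-modules
$E(\bal)$, and each of them inherits two bases. The defining basis shows that
$E(\bal)\otimes E(\bbe)\simeq E(\bal+\bbe)$ when $\bal$ and $\bbe$ have
disjoint supports. The heredity basis shows that $E(\bal)$ has a standard
filtration whose multiplicities are Kostka numbers. These are unitriangular,
and the theorem follows by one induction.

The only earlier proof in this generality known to us is that of \cite{KW}. It
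reduces to one color and to a one-column $\bmu$, constructs highest weight
vectors in successive quotients of the tensor product, shows that they
generate, and identifies the quotients by a dimension count. Besides the
heredity basis, it uses the character formula and the tensor factorization of
standard modules \cite[Proposition 7.45, Theorem 6.17]{KM3}, a Weyl group
action, and the Littlewood--Richardson and Pieri rules. We need none of these
additional tools, and no result of \cite{KW}. Our one substantial input is the
heredity basis theorem, on which the statement of the Main Theorem already
rests; we apply it to $\hat A$ as well as to $A$. In particular, superalgebras
appear even when $A$ is purely even.

Several ingredients have classical sources. Descending from products of
fundamental modules by taking kernels is the reduction of \cite[(3.5)]{Wang}
and \cite[Proposition 3.5.4]{DonkinFilt}, and it is also used in
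\cite[\S4.1]{KW}. For $A=R$, the $E(\bal)$ are tensor products of exterior
powers, which are tilting modules \cite{DonkinTilt}, and their filtration comes
from the Cauchy filtration of an exterior algebra \cite{ABW}; see also
\cite{Krause}. Treating exterior powers by means of odd letters is the method
of \cite{GRS}. For general $A$, the $E(\bal)$ are related to the modified
divided powers of \cite{KW2}. What we add is the use of $\hat A$, which
produces these modules together with their filtrations, for all colors at once.

Section~\ref{SPrelim} fixes notation and recalls a standard lemma on kernels.
Section~\ref{SSA} states what we use from \cite{KM2,KM3}. The proof of the Main
Theorem occupies Section~\ref{SMain}, where we also recover the filtration
multiplicities.

\section{Preliminaries}\label{SPrelim}

\subsection{Superalgebras and supermodules}
We write $[n]=\{1,\dots,n\}$, and $\kk$ stands for $R$ or $\F$. Superalgebras
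are unital, modules are finitely generated supermodules, submodules are
homogeneous, and tensor products obey the usual sign rule. The module $\Pi V$
is $V$ with the same action and the opposite grading. We write $V\simeq W$ for
an even isomorphism, and $V\cong W$ if $V\simeq W$ or $V\simeq\Pi W$. Note that
$\Pi V\otimes W\simeq\Pi(V\otimes W)\simeq V\otimes\Pi W$.

Over $\F$, the dual of a right module $V$ is a left module via
$(af)(v)=(-1)^{|a||f|+|a||v|}f(va)$, and $(V\otimes W)^*\simeq V^*\otimes W^*$.

\subsection{Based quasi-hereditary algebras}

\begin{Definition}\label{DHer}\cite{KM1}
{\em Heredity data} on a $\kk$-superalgebra $A$ consist of a finite poset $I$,
finite sets $X=\bigsqcup_{i\in I}X(i)$ and $Y=\bigsqcup_{i\in I}Y(i)$ of
homogeneous elements, and {\em initial elements} $e_i\in X(i)\cap Y(i)$,
subject to the conditions below. In them $A^{>i}$ is the span of
$\bigcup_{j>i}X(j)Y(j)$, and $i,j\in I$, $x\in X(i)$, $y\in Y(i)$ are
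arbitrary.
\begin{enumerate}
\item[(a)] The products $xy$, for $(x,y)\in\bigsqcup_iX(i)\times Y(i)$, form a
basis $B$ of $A$, the {\em heredity basis}.
\item[(b)] $Ax\subseteq\kk X(i)+A^{>i}$ and $yA\subseteq\kk Y(i)+A^{>i}$.
\item[(c)] $xe_i=x$, $e_ix=\delta_{x,e_i}x$, $e_jx\in\{x,0\}$, and
$e_iy=y$, $ye_i=\delta_{y,e_i}y$, $ye_j\in\{y,0\}$.
\end{enumerate}
A superalgebra with heredity data is {\em based quasi-hereditary}. Let $B_\fa$
(resp.\ $B_\fc$) be the set of $xy\in B$ with $x,y$ both even (resp.\ both
odd). The data are {\em conforming} if $B_\fa$ spans a subalgebra $\fa$
containing $1_A$.
\end{Definition}

We recall some immediate consequences from \cite[\S2]{KM1}. The $e_i$ are
orthogonal idempotents, and each $A^{>i}$ is an ideal. The {\em standard
module} $\De(i):=(A/A^{>i})e_i$ has an even generator $v_i$ and the basis
$\{xv_i\mid x\in X(i)\}$. Moreover,
\begin{equation}\label{EWt}
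e_i\De(i)=\kk v_i,\qquad e_j\De(i)=0\ \text{ unless } j\leq i.
\end{equation}
The right standard module is $\De^\op(i):=e_i(A/A^{>i})$, and over $\F$ the
{\em costandard module} is $\nabla(i):=\De^\op(i)^*$. A finite filtration is
{\em standard} (resp.\ {\em costandard}) if each factor is $\cong\De(i)$
(resp.\ $\cong\nabla(i)$) for some $i$.

The next lemma is well known, cf.\ \cite[Proposition A2.2]{DonkinQS}. We
include the usual argument to make clear that it applies to supermodules.

\begin{Lemma}\label{LKer}
Let $\kk=\F$ and let $U\subseteq V$ be $A$-modules. If $V$ and $W:=V/U$ have
standard filtrations, then so does $U$.
\end{Lemma}

\begin{proof}
We induct on $|I|$, the case $I=\varnothing$ being trivial. Let $i$ be maximal
and $e:=e_i$. Then $Ae=\De(i)$, and $A/AeA$ is based quasi-hereditary with
standard modules $\De(j)$, $j\neq i$. For a module $Z$, let
$m_Z:Ae\otimes_\F eZ\to Z$ be the action map and $\bar Z$ its cokernel. The
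source of $m_Z$ is an exact functor of $Z$. By \eqref{EWt}, it vanishes for
$Z\cong\De(j)$ with $j\neq i$, while $m_Z$ is bijective for $Z\cong\De(i)$. So,
by the snake lemma, whenever $Z$ has a standard filtration, $m_Z$ is injective
and $\bar Z$ has a standard filtration over $A/AeA$.

Now $m_U$ is injective, being a restriction of $m_V$, so its image is a direct
sum of modules $\cong\De(i)$. Since $m_W$ is injective,
$0\to\bar U\to\bar V\to\bar W\to0$ is exact, and $\bar U$ has a standard
filtration by induction.
\end{proof}

\subsection{Partitions and tableaux}
Let $\La^I(n,d)$ be the set of tuples $\bal=(\alpha^{(i)})_{i\in I}$ of
compositions $\alpha^{(i)}\in\Z_{\geq0}^n$ of total size $d$. The {\em support}
of $\bal$ is $\{(i,s)\mid\alpha^{(i)}_s\neq0\}$. Let $\La^I_+(d)$ be the set of
tuples $\bla=(\la^{(i)})_{i\in I}$ of partitions of total size $d$, and let
$\bla'$ be the tuple of conjugate partitions. If $|\la^{(i)}|=|\mu^{(i)}|$ for
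all $i$, then $\bla\leq\bmu$ means that $\la^{(i)}\unlhd\mu^{(i)}$ in the
dominance order for all $i$. Otherwise $\bla\leq\bmu$ means that
$\sum_{j\geq i}|\la^{(j)}|\leq\sum_{j\geq i}|\mu^{(j)}|$ for all $i$.

The Kostka number $K_{\nu,\alpha}$ counts the semistandard tableaux of shape
$\nu$ and content $\alpha$; it is $0$ if $|\nu|\neq|\alpha|$. Put
$K_{\bnu,\bal}:=\prod_iK_{\nu^{(i)},\alpha^{(i)}}$. The Kostka matrix is
unitriangular and conjugation reverses dominance
\cite[I.(6.5), I.(1.11)]{Mac}, so
\begin{equation}\label{EKostka}
K_{\bla',\bla'}=1,\qquad K_{\bnu',\bla'}=0\ \text{ unless }\bnu\leq\bla.
\end{equation}

For each $i$, fix a total order on the symbols $l^x$, where $l\in\Z_{>0}$ and
$x\in X(i)$, such that $l^x<m^x$ for $l<m$. Let $\Std^X_n(\bla)$ be the set of
fillings of the Young diagrams of the $\la^{(i)}$, the $i$th diagram by symbols
$l^x$ with $l\in[n]$ and $x\in X(i)$, such that rows and columns weakly
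increase, no symbol with $x$ odd is repeated in a row, and no symbol with $x$
even is repeated in a column. Define $\Std^Y_n(\bla)$ in the same way.

\section{Generalized Schur algebras}\label{SSA}

From now on $A$ is an $R$-superalgebra with conforming heredity data $I,X,Y$.

\subsection{Definition}
Let $\xi^a_{r,s}\in M_n(A)$ have the entry $a$ in position $(r,s)$ and zeros
elsewhere. A word $w=(b_1,r_1,s_1)\cdots(b_d,r_d,s_d)$ in the alphabet
$B\times[n]\times[n]$ is {\em admissible} if no triple $(b,r,s)$ with $b$ odd
is repeated. For such $w$, let $\xi_w\in M_n(A)^{\otimes d}$ be the sum of the
distinct elements in the orbit of
$\xi^{b_1}_{r_1,s_1}\otimes\dots\otimes\xi^{b_d}_{r_d,s_d}$ under the signed
permutation action of $\Si_d$. Let $w!$ be the product of the factorials of the
multiplicities in $w$ of the triples $(b,r,s)$ with $b\in B_\fc$, and set
$$
\eta_w:=w!\,\xi_w.
$$
Reordering $w$ changes $\eta_w$ at most by a sign. These signs will play no
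role, so we treat $w$ as a multiset with some chosen ordering.

By \cite[Lemma 3.10, Proposition 3.12]{KM2}, the $\eta_w$, for admissible
multisets $w$ of size $d$, form a basis of a unital subsuperalgebra
$T^A(n,d)_R\subseteq M_n(A)^{\otimes d}$. The {\em generalized Schur algebra}
is
$$
T(n,d)=T^A(n,d):=\F\otimes_RT^A(n,d)_R.
$$
By \cite[Corollary 3.24]{KM2}, the identification of $M_n(A)^{\otimes(d+c)}$
with $M_n(A)^{\otimes d}\otimes M_n(A)^{\otimes c}$ induces a superalgebra
homomorphism $\cop:T(n,d+c)\to T(n,d)\otimes T(n,c)$, given by
\begin{equation}\label{ECop}
\cop(\eta_w)=\sum_{w=u+v}\pm\frac{w!}{u!\,v!}\,\eta_u\otimes\eta_v.
\end{equation}
The sum runs over the decompositions of $w$ into multisets $u,v$ of sizes
$d,c$. The tensor product of a $T(n,d)$-module and a $T(n,c)$-module is a
$T(n,d+c)$-module via $\cop$.

\subsection{Quasi-hereditary structure}
Let $d\leq n$ and $\bla\in\La^I_+(d)$. For $\tS\in\Std^X_n(\bla)$, put
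$\X_\tS:=\eta_w$, where $w$ has one triple $(x,l,r)$ for each entry $l^x$ of
$\tS$, and $r$ is the row of that entry. For $\tT\in\Std^Y_n(\bla)$, put
$\Y_\tT:=\eta_w$, where $w$ has one triple $(y,r,l)$ for each entry $l^y$ of
$\tT$, and $r$ is its row.

\begin{Theorem}\label{TKM}{\rm\cite[Theorem 6.6]{KM3}}
If $d\leq n$, then the poset $\La^I_+(d)$ and the sets
$$
\X(\bla)=\{\X_\tS\mid\tS\in\Std^X_n(\bla)\},\qquad
\Y(\bla)=\{\Y_\tT\mid\tT\in\Std^Y_n(\bla)\}
$$
are heredity data on $T^A(n,d)$. The initial element for $\bla$ comes from the
tableau whose $i$th component has $r^{e_i}$ throughout row $r$, for all $i,r$.
\end{Theorem}

Thus for $d\leq n$ we have the modules $\De(\bla)$, $\De^\op(\bla)$ and
$\nabla(\bla)$, and $\De(\bla)$ has the basis
$\{\X_\tS v_\bla\mid\tS\in\Std^X_n(\bla)\}$.

\section{Tensor products of standard modules}\label{SMain}

Until \S\ref{SSSmall} we assume that $d+c\leq n$.

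\subsection{Reduction}
We say that a module {\em starts with} $\De(\bla)$ if it has a standard
filtration whose bottom factor is $\cong\De(\bla)$ and whose other factors are
$\cong\De(\bnu)$ with $\bnu<\bla$.

\begin{Lemma}\label{LRed}
Suppose that for all $\bla\in\La^I_+(d)$ and $\bmu\in\La^I_+(c)$ there are
modules $V$ and $W$, starting with $\De(\bla)$ and $\De(\bmu)$ respectively,
such that $V\otimes W$ has a standard filtration. Then all the products
$\De(\bla)\otimes\De(\bmu)$ have standard filtrations.
\end{Lemma}

\begin{proof}
We induct on $(\bla,\bmu)$ in the product order. The module $V\otimes W$ has a
submodule $U\cong\De(\bla)\otimes\De(\bmu)$, and the quotient by $U$ is
filtered by modules $\cong\De(\bnu)\otimes\De(\bka)$ with
$(\bnu,\bka)<(\bla,\bmu)$. By induction this quotient has a standard
filtration, and Lemma~\ref{LKer} applies.
\end{proof}

\subsection{The odd extension}
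For $i\in I$, let $M_i$ be the $A$-module $\Pi\De(i)$, and write $z_i$ for its
generator $v_i$, which is now odd. Let $C:=\bigoplus_{i\in I}Rf_i$, where the
$f_i$ are even orthogonal idempotents. Then $M:=\bigoplus_{i\in I}M_i$ is an
$(A,C)$-bimodule, with $f_i$ acting as the projection onto $M_i$. Set
$$
\hat A:=\begin{pmatrix}A&M\\0&C\end{pmatrix}=A\oplus M\oplus C.
$$
Let $\hat I:=I\sqcup\{i^*\mid i\in I\}$, where the new elements are pairwise
incomparable and lie below all of $I$. For $i\in I$ put
$$
\hat X(i):=X(i),\qquad\hat Y(i):=Y(i)\sqcup\{z_i\},\qquad
\hat X(i^*)=\hat Y(i^*):=\{f_i\}.
$$

\begin{Lemma}\label{LExt}
$\hat I,\hat X,\hat Y$ are conforming heredity data on $\hat A$, with initial
elements $e_i$ and $f_i$.
\end{Lemma}

\begin{proof}
The elements $xz_i$, $x\in X(i)$, form a basis of $M_i$. This gives
Definition~\ref{DHer}(a), and shows that
$\hat A^{>i}=A^{>i}\oplus\bigoplus_{j>i}M_j$ and $\hat A^{>i^*}=A\oplus M$.
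Condition (b) for $i^*$ is now clear. For $x\in X(i)$ and $y\in Y(i)$ we have
$\hat Ax=Ax$, $z_i\hat A=Rz_i$ and $y\hat A=yA+yM$. By \eqref{EWt},
$$
yM\subseteq e_iM\subseteq Rz_i\oplus\textstyle\bigoplus_{j>i}M_j,
$$
so (b) holds for $i$. The new cases of (c) follow from $e_iz_i=z_i$,
$z_if_j=\delta_{i,j}z_i$, $f_if_j=\delta_{i,j}f_i$ and $MA=AC=CA=0$. Finally,
the $z_i$ are odd, so the even parts of $\hat X,\hat Y$ are just those of $X,Y$
with the $f_i$ added. Hence $\hat B_\fa$ spans the unital subalgebra
$\fa\times C$.
\end{proof}

So Theorem~\ref{TKM} applies to $\hat T(n,d):=T^{\hat A}(n,d)$. The basis
elements $\eta_w$ of $T(n,d)$ are among those of $\hat T(n,d)$, and the
inclusion $T(n,d)\subseteq\hat T(n,d)$ respects the product and $\cop$. Let
$\varepsilon:=(\sum_r\xi^{1_A}_{r,r})^{\otimes d}$ be the identity of $T(n,d)$.

Let $\bal\in\La^I(n,d)$. An admissible multiset of $d$ triples from
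$\hat B\times[n]\times[n]$ has {\em type $\bal$} if, for every $(i,s)$, it
contains exactly $\alpha^{(i)}_s$ triples of the form $(b,r,s)$ with $bf_i=b$.
Let $\varphi_\bal:=\eta_u$, where $u$ contains each $(f_i,s,s)$ with
multiplicity $\alpha^{(i)}_s$. Multiplying pure tensors in
$M_n(\hat A)^{\otimes d}$, we get
\begin{equation}\label{EIdem}
\varepsilon\eta_w=
\begin{cases}\eta_w&\text{if no $f_i$ occurs in $w$,}\\
0&\text{otherwise,}\end{cases}
\qquad
\eta_w\varphi_\bal=
\begin{cases}\eta_w&\text{if $w$ has type $\bal$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Define the left $T(n,d)$-module
$$
E(\bal):=\varepsilon\,\hat T(n,d)\,\varphi_\bal.
$$
By \eqref{EIdem}, it has the basis $\{\eta_w\mid w\in\Omega(\bal)\}$, where
$\Omega(\bal)$ is the set of admissible multisets of type $\bal$ in which no
$f_i$ occurs.

\begin{Lemma}\label{LTens}
If $\bal\in\La^I(n,d)$ and $\bbe\in\La^I(n,c)$ have disjoint supports, then
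$E(\bal+\bbe)\simeq E(\bal)\otimes E(\bbe)$.
\end{Lemma}

\begin{proof}
The map $h\mapsto\cop(h)(\varphi_\bal\otimes\varphi_\bbe)$ is an even
homomorphism of left $T(n,d+c)$-modules from $E(\bal+\bbe)$ to
$\hat T(n,d)\otimes\hat T(n,c)$. As the supports are disjoint,
$(u,v)\mapsto u+v$ is a bijection
$\Omega(\bal)\times\Omega(\bbe)\to\Omega(\bal+\bbe)$. Here $u$ and $v$ have no
triple in common, so $(u+v)!=u!\,v!$. By \eqref{ECop} and \eqref{EIdem}, the
map sends $\eta_{u+v}$ to $\pm\eta_u\otimes\eta_v$. Thus it takes a basis of
$E(\bal+\bbe)$ bijectively to a basis of $E(\bal)\otimes E(\bbe)$.
\end{proof}

\subsection{The filtration}

\begin{Proposition}\label{PFilt}
Let $\bal\in\La^I(n,d)$. Then $E(\bal)$ has a filtration whose factors are
$K_{\bnu',\bal}$ copies of $\Pi^d\De(\bnu)$ for each $\bnu\in\La^I_+(d)$, with
larger $\bnu$ occurring lower in the filtration.
\end{Proposition}

\begin{proof}
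We identify $\La^I_+(d)$ with the subposet of $\La^{\hat I}_+(d)$ on which all
the components $\nu^{(i^*)}$ are empty. Let $\X_\tS\Y_\tT$ be an element of the
heredity basis of $\hat T(n,d)$, with $\tS,\tT$ of shape $\bnu$. We apply
\eqref{EIdem} to its two factors.

If $\bnu\notin\La^I_+(d)$, then some $f_i$ occurs in $\tS$, so
$\varepsilon\X_\tS=0$. Suppose that $\bnu\in\La^I_+(d)$. Since
$\hat X(i)=X(i)$, the set $\X(\bnu)$ is the same for $\hat T(n,d)$ as for
$T(n,d)$, and $\varepsilon\X_\tS=\X_\tS$. Next, $\Y_\tT\varphi_\bal=\Y_\tT$ if
the entries of $\tT$ are the symbols $s^{z_i}$ with multiplicities
$\alpha^{(i)}_s$, and $\Y_\tT\varphi_\bal=0$ otherwise. As the $z_i$ are odd,
the condition on a tableau with these entries is that its rows increase
strictly and its columns weakly. Transposing, we see that there are
$K_{\bnu',\bal}$ such tableaux $\tT$ of shape $\bnu$.

List all these tableaux as $\tT_1,\dots,\tT_m$, with shapes
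$\bnu_1,\dots,\bnu_m\in\La^I_+(d)$, so that $\bnu_j>\bnu_k$ implies $j<k$. We
have shown that the elements
$$
\X_\tS\Y_{\tT_j}\qquad(1\leq j\leq m,\ \tS\in\Std^X_n(\bnu_j))
$$
form a basis of $E(\bal)$. Let $E_k$ be the span of those with $j\leq k$. For
$a\in T(n,d)$ and $\tS\in\Std^X_n(\bnu_k)$, write
$$
a\X_\tS=\sum_{\tS'}l_{\tS'}\X_{\tS'}+h,\qquad l_{\tS'}\in\F,\quad
h\in T(n,d)^{>\bnu_k}\subseteq\hat T(n,d)^{>\bnu_k}.
$$
The $l_{\tS'}$ describe the action of $a$ on $\De(\bnu_k)$. Since
$\hat T(n,d)^{>\bnu_k}$ is an ideal,
$$
h\Y_{\tT_k}\in\varepsilon\,\hat T(n,d)^{>\bnu_k}\varphi_\bal\subseteq E_{k-1}.
$$
Hence the $E_k$ are submodules. As $\Y_{\tT_k}$ has parity $d$, the map
$\X_\tS v_{\bnu_k}\mapsto\X_\tS\Y_{\tT_k}+E_{k-1}$ is an even isomorphism
$\Pi^d\De(\bnu_k)\to E_k/E_{k-1}$.
\end{proof}

\begin{Theorem}\label{TBig}
Let $\bla\in\La^I_+(d)$ and $\bmu\in\La^I_+(c)$, with $d+c\leq n$. Then
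$\De(\bla)\otimes\De(\bmu)$ has a standard filtration, and
$\nabla(\bla)\otimes\nabla(\bmu)$ has a costandard filtration.
\end{Theorem}

\begin{proof}
Let $\bal:=\bla'$, and let $\bbe$ be $\bmu'$ with $d$ zeros put in front of
each component. The components of $\bla'$ and $\bmu'$ have at most $d$ and $c$
parts, so $\bal\in\La^I(n,d)$ and $\bbe\in\La^I(n,c)$, and their supports are
disjoint. By Proposition~\ref{PFilt} and \eqref{EKostka}, $E(\bal)$ starts with
$\De(\bla)$ and $E(\bbe)$ starts with $\De(\bmu)$. By Lemma~\ref{LTens} and
Proposition~\ref{PFilt}, $E(\bal)\otimes E(\bbe)\simeq E(\bal+\bbe)$ has a
standard filtration. Lemma~\ref{LRed} gives the first claim.

Definition~\ref{DHer}, formula \eqref{ECop} and Theorem~\ref{TKM} are
left-right symmetric. So the same argument, with $\De^\op(i)$ in place of
$\De(i)$ and the odd generator added to $X(i)$, shows that
$\De^\op(\bla)\otimes\De^\op(\bmu)$ is filtered by right standard modules. The
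second claim follows by taking duals.
\end{proof}

The multiplicities found in \cite[\S4.2]{KW}, and the parities of the factors,
also follow. They are not needed for the Main Theorem. Let
$c^{\,\bnu}_{\bla,\bmu}$ be the product over $i\in I$ of the
Littlewood--Richardson coefficients of the $i$th components.

\begin{Corollary}
Let $d+c\leq n$. Up to even isomorphism, the factors of any standard filtration
of $\De(\bla)\otimes\De(\bmu)$ are $c^{\,\bnu}_{\bla,\bmu}$ copies of
$\De(\bnu)$ for each $\bnu\in\La^I_+(d+c)$.
\end{Corollary}

\begin{proof}
We work in the Grothendieck groups of modules with even homomorphisms. There
the classes of all $\De(\bnu)$ and $\Pi\De(\bnu)$ are linearly independent, by
\eqref{EWt}. In the $I$-fold tensor power of the ring of symmetric functions,
let $s_\bnu$ and $\mathsf e_\bal$ be the tensor products of Schur functions and
of elementary symmetric functions. Then
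$\mathsf e_\bal=\sum_\bnu K_{\bnu',\bal}s_\bnu$, see \cite[\S I.6]{Mac}. In
each degree $k\leq n$, define a linear map $\theta$ by
$\theta(s_\bnu):=[\Pi^k\De(\bnu)]$. Proposition~\ref{PFilt} says that
$\theta(\mathsf e_\bal)=[E(\bal)]$. By Lemma~\ref{LTens}, applied as in the
proof of Theorem~\ref{TBig}, we have $\theta(fg)=\theta(f)\otimes\theta(g)$
when $f$ and $g$ run over the bases $\{\mathsf e_{\bla'}\}$ and
$\{\mathsf e_{\bmu'}\}$ in degrees $d$ and $c$. By linearity the same holds for
$f=s_\bla$ and $g=s_\bmu$, which is the claim.
\end{proof}

\subsection{The case of small $n$}\label{SSSmall}
Now let $n,d,c$ be arbitrary. For $N\geq n$, the identity $1_{n,d}$ of $T(n,d)$
is an idempotent of $T(N,d)$, and $T(n,d)=1_{n,d}T(N,d)1_{n,d}$. Let
$\bla\in\La^I_+(d)$. Choose $N\geq\max(n,d)$, and write $\De_N(\bla)$ and
$\nabla_N(\bla)$ for the standard and costandard $T(N,d)$-modules. As in
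\cite[\S4.3]{KW}, the standard and costandard $T(n,d)$-modules are defined to
be the non-zero modules among
$$
\De_n(\bla):=1_{n,d}\De_N(\bla),\qquad\nabla_n(\bla):=1_{n,d}\nabla_N(\bla).
$$

For $n\geq d$ this agrees with the earlier definition. Indeed, the heredity
data of $T(n,d)$ are then part of those of $T(N,d)$, and $1_{n,d}\X_\tS$ equals
$\X_\tS$ for $\tS\in\Std^X_n(\bla)$ and $0$ for all other
$\tS\in\Std^X_N(\bla)$. So $\X_\tS v_\bla\mapsto\X_\tS v_\bla$ identifies the
two versions of $\De_n(\bla)$. The same applies to right standard modules, and
hence to their duals. It follows also that, for any $n$, the choice of $N$ does
not matter.

\begin{proof}[Proof of the Main Theorem]
Take $N\geq\max(n,d+c)$. Since $\cop(1_{n,d+c})=1_{n,d}\otimes1_{n,c}$, the
exact functor $V\mapsto1_{n,d+c}V$ sends $\De_N(\bla)\otimes\De_N(\bmu)$ to
$\De_n(\bla)\otimes\De_n(\bmu)$. It sends each $\De_N(\bnu)$ to $\De_n(\bnu)$,
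and the same statements hold for $\nabla$. Apply it to the filtrations of
Theorem~\ref{TBig} and discard the zero factors.
\end{proof}

\end{document}
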